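\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\oo}{\mathfrak o}
\newcommand{\ob}{\breve{\mathfrak o}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\Rb}{\overline R}
\newcommand{\tn}{\widetilde\nu}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\unit}{(\mathrm{unit})}

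\begin{document}

\title[Hecke operators on Lubin--Tate rings]{Hecke operators on Lubin--Tate rings:\\ torsion and flatness beyond height two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be the Lubin--Tate deformation ring of height $h$ for a nonarchimedean local field $K$. The spherical Hecke algebra of $\GL_h(K)$ acts on $R$, and Kohlhaase obtained a flatness theorem for this action when $h=2$ and $K=\Q_p$. We determine the leading term of every standard Hecke operator modulo the uniformizer. It follows that $R$ modulo constants is flat in height two for every $K$.

Flatness does not extend to all heights and fields. If $K$ has characteristic $p$, then for every $h\geq3$ the last Lubin--Tate parameter is a torsion element. For $K=\Q_p$, on the other hand, we prove that there is no torsion in any height and that flatness holds in height three. The answer in height three therefore depends on the field, and not only on its residue field.
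\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kronecker's congruence says that the Hecke correspondence at $p$ on the modular curve reduces modulo $p$ to the sum of the Frobenius and its transpose. The transpose is inseparable, so it contributes nothing to the trace of a function. On functions modulo $p$, the Hecke operator is therefore just the Frobenius.

The local version of this picture exists in every height. Let $K$ be a nonarchimedean local field with ring of integers $\oo$, uniformizer $\pi$ and residue field $\F_q$ of characteristic $p$. The deformations of a one-dimensional formal $\oo$-module of height $h\geq2$ are classified by the Lubin--Tate ring
\[
R=\ob[[u_1,\dots,u_{h-1}]],
\]
where $\ob$ is the ring of integers of the completed maximal unramified extension of $K$. Summing a function over the quotients of a deformation by its $\pi$-torsion submodules of rank $q^i$ defines an operator $T_i$ on $R$. These operators give an action of the spherical Hecke algebra of $\GL_h(K)$ in which the central generator $T_h$ is the identity. Thus $R$ is a module over
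\[
\HH\coloneqq\ob[T_1,\dots,T_{h-1}].
\]
The constants form a torsion submodule, and the module of interest is
\[
M\coloneqq R/\ob .
\]

This action was studied by Kohlhaase \cite{Koh}, whose flatness theorem covers the case $h=2$, $K=\Q_p$. It leaves open the following problem.
\begin{quote}
\emph{Is $M$ flat over $\HH$ for every local field $K$ and every height $h$?}
\end{quote}
We know of no earlier result on it for any $h\geq3$. In those heights $T_1$ is still the Frobenius modulo $\pi$, but $T_2,\dots,T_{h-1}$ are traces along finite covers that are generically separable of degree greater than one. They are no longer ring homomorphisms, and their images have no simple description.

We show that the answer is negative in general, and positive in height three over $\Q_p$. Both results come down to one question: whether the $q$-th roots of the summands of $T_2f$ can satisfy a nontrivial linear relation. This is governed by the connected part of the $\pi$-torsion of the universal deformation at the generic point of the special fiber. In characteristic $p$ that group is additive, and a relation exists. Over $\Q_p$ it is a form of $\mu_p$, and Kummer theory excludes all such relations.

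\subsection{Main results}
We start with a formula valid over every local field. Let $k=\ob/\pi$ and $\Rb=R/\pi R$, and let $\mm$ be the maximal ideal of $\Rb$. Then $M/\pi M\cong\mm$ as Hecke modules. For nonzero $f\in\Rb$, let $\nu(f)\in\Z_{\geq0}^{h-1}$ be the lexicographically least exponent of a monomial occurring in $f$, the exponent of $u_1$ being compared first.

\begin{theorem}[Leading terms]\label{thm-intro-leading}
Let $f\in\mm$ be nonzero, with $\nu(f)=a$, and let $1\leq i\leq h-1$. Then $T_if\neq0$ and $\nu(T_if)=\lambda_i(a)$, where
\[
\lambda_i(a)\coloneqq\Bigl(a_1,\dots,a_{i-1},\ q^ia_i+\sum_{r<i}(q^r-1)a_r,\ q^ia_{i+1},\dots,q^ia_{h-1}\Bigr).
\]
\end{theorem}

This settles height two, and in larger heights it reduces the study of torsion to a single equation. We call an $\ob[[T_1,\dots,T_n]]$-module \emph{topologically free} if it is a product of copies of that ring.

\begin{cor}[Height two and the torsion submodule]\label{cor-intro-general}
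Let $K$ be arbitrary.
\begin{enumerate}
\item The $T_i$ are topologically nilpotent on $M$, and $M$ is topologically free over $\ob[[T_1]]$. In particular, $M$ is flat over $\HH$ if $h=2$.
\item If $h\geq3$, the torsion submodule of $M/\pi M$ over $\HH/\pi\HH$ is the kernel of $T_2-T_1^2$.
\end{enumerate}
\end{cor}

In characteristic $p$ this kernel is nonzero, and it contains elements that lift to torsion elements of $M$.

\begin{theorem}[Torsion in characteristic $p$]\label{thm-intro-torsion}
Let $K=\F_q((\pi))$, and use the coordinates \eqref{eqn-drinfeld}. Then
\[
T_i(u_{h-1})=u_{h-1}^{q^i}=T_1^i(u_{h-1})\qquad\text{in $R$, for }1\leq i\leq h-1.
\]
If $h\geq3$, then $M$ is not flat over $\HH$. Nor is $M/N$, for any $\HH$-submodule $N$ which is finitely generated over $\ob$.
\end{theorem}

Over $\Q_p$ the opposite happens.

\begin{theorem}[The field $\Q_p$]\label{thm-intro-Qp}
Let $K=\Q_p$ and $h\geq3$.
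\begin{enumerate}
\item $M$ is torsion-free over $\HH$, and $M/pM$ is torsion-free over $\HH/p\HH$.
\item $M$ is topologically free over $\ob[[T_1,T_2]]$. In particular, $M$ is flat over $\HH$ if $h=3$.
\end{enumerate}
\end{theorem}

Thus in height three $M$ is flat for $\Q_p$ and not flat for $\F_p((\pi))$, although the formula of Theorem~\ref{thm-intro-leading} is the same for the two fields. We do not decide flatness for $K=\Q_p$ and $h\geq4$, or for proper finite extensions of $\Q_p$ and $h\geq3$; see Subsection~\ref{subsec-remaining}.

\subsection{Notation and assumptions}
Let $\GG_0$ be a formal $\oo$-module over $\F_q$ with $[\pi](X)=X^{q^h}$. A \emph{deformation} is a formal $\oo$-module lifting $\GG_0\otimes k$ to a complete noetherian local $\ob$-algebra with residue field $k$. Deformations are taken up to isomorphisms that reduce to the identity. Set
\[
I_j\coloneqq(\pi,u_1,\dots,u_{j-1})\subset R .
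\]
By \cite[\S4]{Dri} and \cite[\S\S5, 12, 13]{GH}, we may choose $\GG_0$ and the universal deformation $\GG$ so that $\GG$ is defined over $\oo[[u_1,\dots,u_{h-1}]]$ and
\begin{equation}\label{eqn-hasse}
[\pi](X)\equiv u_jX^{q^j}\pmod{I_j,\ X^{q^j+1}}\qquad(1\leq j\leq h-1).
\end{equation}
We write $F$ for the continuous $k$-algebra endomorphism of $\Rb$ with $F(u_r)=u_r^q$. It classifies the Frobenius twist $\GG^{(q)}$. Since $k$ is perfect, $F(\Rb)$ is the ring $\Rb^q$ of $q$-th powers.

We let $e_1,\dots,e_h$ be the standard basis of $\F_q^h$, and $L_j$ the span of $e_1,\dots,e_j$.

\subsection{Drinfeld's level structures and the Hecke operators}\label{subsec-level}
We recall the facts that define the $T_i$; see \cite[Propositions~4.3 and~4.4]{Dri} and \cite[\S2]{Strauch}. Let $R_1$ be the ring classifying deformations with a Drinfeld structure of level $\pi$. The universal such structure is a homomorphism $\varphi$ from $\F_q^h$ to the $\pi$-torsion points of $\GG$ over $R_1$, with
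\begin{equation}\label{eqn-level}
[\pi](X)=\unit\cdot\prod_{v\in\F_q^h}\bigl(X-\varphi(v)\bigr).
\end{equation}
The ring $R_1$ is regular local, and the elements $x_j\coloneqq\varphi(e_j)$ form a regular system of parameters. It is free of rank $\#\GL_h(\F_q)$ over $R$, and $\GL_h(\F_q)$ acts on it with ring of invariants $R$.

For a subspace $C\subset\F_q^h$ of dimension $i$, the series
\[
\psi_C(X)\coloneqq\prod_{v\in C}\bigl(X-_{\GG}\varphi(v)\bigr)
\]
is an isogeny from $\GG$ to a formal $\oo$-module $\GG/C$ over $R_1$. It reduces to $X^{q^i}$, and $\GG_0$ is defined over $\F_q$, so $\GG/C$ is again a deformation. Let $s_C:R\to R_1$ be the local homomorphism classifying it, and set
\[
T_i(f)\coloneqq\sum_{\dim C=i}s_C(f)\in R .
\]
These continuous $\ob$-linear operators commute with one another, and $T_h=1$. They are the standard generators of the spherical Hecke algebra, acting as in \cite[\S2]{Koh}; we number them by the degree of the isogeny. Modulo $\pi$, both summands of $\Rb=k\oplus\mm$ are stable, which gives the identification $M/\pi M\cong\mm$.

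\subsection{Relation to universal modules and Serre--Tate theory}
The corresponding flatness problem for compactly induced representations was studied by Bella\"iche--Otwinowska \cite{BO} and Gro{\ss}e-Kl\"onne \cite{GK}. They filter by position in the building and isolate a leading part of each Hecke operator. Theorem~\ref{thm-intro-leading} is in the same spirit, with the height stratification as the source of the filtration. Here, however, the associated graded module is not flat (Example~\ref{ex-collision}), so a further argument is needed.

For $K=\Q_p$, that argument uses the Serre--Tate parameters of an ordinary $p$-divisible group \cite{Katz}, though only modulo $p$-th powers. The idea of decomposing functions on the ordinary locus under the resulting action of $\mu_p$ is familiar from Katz's $\theta$-operator and from Howe's work \cite{Howe}. In this case the $T_i$ are also, up to normalization, the Hecke operators on Morava $E$-theory considered by Ando \cite{Ando} and Rezk \cite{Rezk}.

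\section{Explicit formulas for the Hecke operators modulo \texorpdfstring{$\pi$}{pi}}\label{sec-formulas}

The aim of this section is to prove Theorem~\ref{thm-intro-leading} and Corollary~\ref{cor-intro-general}. The field $K$ is arbitrary. We first discard the summands of $T_i$ that cancel on a given height stratum. We then show that, among the remaining ones, $s_{L_i}$ has strictly the smallest valuation.

\subsection{Congruences on the height strata}
For $1\leq j\leq h-1$, set $\pp_j\coloneqq(x_1,\dots,x_j)\subset R_1$. Comparing linear terms in \eqref{eqn-level} gives
\begin{equation}\label{eqn-pi}
\pi=\unit\cdot\prod_{v\neq0}\varphi(v),
\end{equation}
so $\pi\in\pp_j$ and
\[
S_j\coloneqq R_1/\pp_j=k[[x_{j+1},\dots,x_h]].
\]
In $S_j$, the element $\varphi(v)$ depends only on the class of $v$ modulo $L_j$. It is nonzero for $v\notin L_j$, because its linear term is nonzero. Hence \eqref{eqn-level} and \eqref{eqn-hasse} show that $I_j$ maps to zero in $S_j$, and that
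\begin{equation}\label{eqn-uj}
u_j=\unit\cdot\prod_{0\neq v\in\F_q^h/L_j}\varphi(v)^{q^j}\qquad\text{in }S_j .
\end{equation}
The map $R/I_j\to S_j$ is a finite map of domains of the same dimension, so it is injective. In particular, we regard $\Rb$ as a subring of $S_1$.

The next statement is a form of the Eichler--Shimura congruence.

\begin{prop}\label{prop-congruence}
Let $1\leq i,j\leq h-1$ and $f\in\Rb$. The following equalities hold in $S_j$.
\begin{enumerate}
\item If $i\leq j$, then $T_if=s_{L_i}(f)=F^i(f)$.
\item If $i\geq j$, then $T_if=\sum_{C}s_C(f)$, where $C$ runs over the subspaces of dimension $i$ that contain $L_j$.
\end{enumerate}
In particular, $T_1=F$ on $\Rb$, and $(T_2-T_1^2)\Rb\subset u_1\Rb$ if $h\geq3$.
\end{prop}

\begin{proof}
Let $n=\dim(C\cap L_j)$, and let $\overline C$ be the image of $C$ in $\F_q^h/L_j$. Over $S_j$ we have
\[
\psi_C(X)=\prod_{v\in\overline C}\bigl(X-_{\GG}\varphi(v)\bigr)^{q^n},
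\]
so $s_C$ depends only on $\overline C$. The number of subspaces of dimension $i$ with a given image $\overline C$ of dimension $i-n$ is
\[
\binom jn_q\,q^{(j-n)(i-n)} .
\]
It is $1$ modulo $p$ if $n=\min\{i,j\}$, and $0$ modulo $p$ otherwise. If $i\geq j$, the condition $n=j$ means $C\supset L_j$. If $i\leq j$, the condition $n=i$ means $\overline C=0$. In that case $\psi_C=X^{q^i}$, so $\GG/C=\GG^{(q^i)}$ and $s_C=F^i$.

The last assertion follows from (1) with $j=1$ and $j=2$, because $R/I_j\to S_j$ is injective.
\end{proof}

\subsection{Valuations of the quotient parameters}
For nonzero $g\in S_1=k[[x_2,\dots,x_h]]$, let $\tn(g)$ be the lexicographically least exponent occurring in $g$, the exponent of $x_2$ being compared first. Put $\tn(0)=\infty$. This is a valuation. We index the entries of $\tn(g)$ by \emph{positions} $2,\dots,h$, with unit vectors $\varepsilon_2,\dots,\varepsilon_h$. If $g$ has nonzero image in $S_j$, then $\tn(g)$ can be computed from that image.

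If $v\in L_s\setminus L_{s-1}$ with $s\geq2$, then $\varphi(v)$ is a unit multiple of $x_s$ in $S_{s-1}$, so $\tn(\varphi(v))=\varepsilon_s$. Put $d_s\coloneqq q^s-q^{s-1}$. Then \eqref{eqn-uj} gives
\begin{equation}\label{eqn-wr}
w_r\coloneqq\tn(u_r)=\sum_{s>r}d_s\varepsilon_s .
\end{equation}

\begin{lem}\label{lem-quotient-parameters}
Let $1\leq r\leq h-1$, let $C\supset L_r$ be a subspace, and set $c_s\coloneqq\#(C\cap L_s)-\#(C\cap L_{s-1})$. Then
\begin{equation}\label{eqn-sCur}
\tn\bigl(s_C(u_r)\bigr)=\sum_{s>r}\bigl(q^rd_s-(q^r-1)c_s\bigr)\varepsilon_s .
\end{equation}
Moreover, for $1\leq i,r\leq h-1$,
\begin{equation}\label{eqn-canonical}
\tn\bigl(s_{L_i}(u_r)\bigr)=
\begin{cases}
w_r+(q^r-1)w_i&\text{if }r<i,\\
q^iw_r&\text{if }r\geq i.
\end{cases}
\end{equation}
In all these vectors, the first nonzero entry is in position $r+1$.
\end{lem}

\begin{proof}
We work over the domain $S_r$. The lowest term of $\psi_C$ is $\gamma X^{q^r}$, where
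\[
\gamma=\unit\cdot\prod_{0\neq v\in C/L_r}\varphi(v)^{q^r},
\qquad\text{so}\qquad
\tn(\gamma)=\sum_{s>r}c_s\varepsilon_s .
\]
Compare lowest terms in $[\pi]_{\GG/C}\circ\psi_C=\psi_C\circ[\pi]_{\GG}$. We find that $[\pi]_{\GG/C}$ has lowest term $cX^{q^r}$, with $c\gamma^{q^r}=\gamma u_r^{q^r}$. As $\GG/C\cong s_C^*\GG$, it follows from \eqref{eqn-hasse} that $s_C$ kills $I_r$ and that $s_C(u_r)$ is a unit multiple of $c$ in $S_r$. Hence
\[
\tn(s_C(u_r))=q^rw_r-(q^r-1)\tn(\gamma),
\]
which is \eqref{eqn-sCur}. Since $c_s\leq d_s$, each entry in a position $s>r$ is positive.

For $C=L_i$ we have $c_s=d_s$ when $s\leq i$, and $c_s=0$ when $s>i$. This gives the first case of \eqref{eqn-canonical}. In the second case, $s_{L_i}(u_r)=u_r^{q^i}\neq0$ in $S_i$ by Proposition~\ref{prop-congruence}(1).
\end{proof}

To pass from the parameters to arbitrary power series, we use the following observation.

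\begin{lem}\label{lem-echelon}
Let $\sigma:\Rb\to S_1$ be a ring homomorphism and let $1\leq\rho\leq h-1$. Suppose that, for each $r\leq\rho$, the element $\sigma(u_r)$ is nonzero and the first nonzero entry of $\tn(\sigma(u_r))$ is in position $r+1$. If $\nu(f)=a$, then
\[
\tn(\sigma(f))\geq\sum_{r\leq\rho}a_r\,\tn(\sigma(u_r)),
\]
with equality if $\rho=h-1$.
\end{lem}

\begin{proof}
Sort the monomials of $f$ by the first index at which their exponent differs from $a$. This gives
\[
f=u_1^{a_1}\cdots u_\rho^{a_\rho}\,g+\sum_{r<\rho}u_1^{a_1}\cdots u_{r-1}^{a_{r-1}}u_r^{a_r+1}\,g_r
\]
with $g,g_r\in\Rb$, where $g$ is a unit if $\rho=h-1$. The image of the first term has valuation at least the asserted bound, with equality if $g$ is a unit. The valuation of the image of the $r$-th monomial in the sum agrees with the bound in positions at most $r$, and exceeds it in position $r+1$.
\end{proof}

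Applied to the inclusion, the lemma gives $\tn(f)=\sum_r\nu(f)_rw_r$. The $w_r$ are linearly independent, so $\tn(f)$ determines $\nu(f)$.

\subsection{The leading term formula and its consequences}

\begin{proof}[Proof of Theorem~\ref{thm-intro-leading}]
By \eqref{eqn-canonical} and Lemma~\ref{lem-echelon},
\begin{equation}\label{eqn-main-term}
\tn\bigl(s_{L_i}(f)\bigr)=\sum_ra_r\,\tn\bigl(s_{L_i}(u_r)\bigr)=\sum_r\lambda_i(a)_r\,w_r .
\end{equation}
Let $j$ be the least index with $a_j\neq0$. Then $\lambda_i(a)_r=0$ for $r<j$, so \eqref{eqn-main-term} vanishes in positions at most $j$. Every element of $\pp_jS_1=(x_2,\dots,x_j)$ therefore has strictly larger valuation. By Proposition~\ref{prop-congruence}, it remains to prove that
\[
\tn(s_C(f))>\tn(s_{L_i}(f))
\]
for every subspace $C\neq L_i$ of dimension $i$ that contains $L_j$.

Let $\rho$ be maximal with $L_\rho\subset C$, so that $j\leq\rho<i$. In the notation of Lemma~\ref{lem-quotient-parameters}, we have $c_s=d_s$ for $s\leq\rho$, and $c_{\rho+1}=0$. Thus, for $r\leq\rho$, the vectors $\tn(s_C(u_r))$ and $\tn(s_{L_i}(u_r))$ agree in positions at most $\rho$. In position $\rho+1$, their entries are $q^rd_{\rho+1}$ and $d_{\rho+1}$ respectively.

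The terms of \eqref{eqn-main-term} with $r>\rho$ vanish in positions at most $\rho+1$. Hence the lower bound for $\tn(s_C(f))$ in Lemma~\ref{lem-echelon} agrees with \eqref{eqn-main-term} in positions at most $\rho$, and exceeds it in position $\rho+1$ by
\[
d_{\rho+1}\sum_{r\leq\rho}(q^r-1)a_r .
\]
This is positive because $a_j\neq0$.
\end{proof}

\begin{lem}\label{lem-u1-torsion-free}
If $f\in u_1\Rb$ and $P\in k[T_1,\dots,T_{h-1}]$ are nonzero, then $Pf\neq0$.
\end{lem}

\begin{proof}
Let $a=\nu(f)$, so that $a_1>0$. By Theorem~\ref{thm-intro-leading},
\[
\nu\bigl(T_{h-1}^{n_{h-1}}\cdots T_1^{n_1}f\bigr)=\lambda_{h-1}^{n_{h-1}}\cdots\lambda_1^{n_1}(a).
\]
On vectors with positive first entry, $\lambda_i$ strictly increases the $i$-th entry, while $\lambda_{i'}$ leaves it unchanged for $i'>i$. So the $i$-th entry of the right side depends only on $n_1,\dots,n_i$, and is strictly increasing in $n_i$. Distinct monomials in the $T_i$ therefore give distinct leading exponents, and these cannot cancel.
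\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-intro-general}]
(1) The continuous dual of $\mm$ has as a basis the functionals $\delta_b$, for $b\neq0$, where $\delta_b$ extracts the coefficient of $u^b$. By continuity, $\delta_b\circ T_i$ is a finite linear combination of the $\delta_a$. If $\delta_a$ occurs in it, then $u^b$ occurs in $T_i(u^a)$, so $b\geq\lambda_i(a)>a$. The lexicographic order is a well-ordering, so by induction every $\delta_b$ is killed by a power of the transpose of $T_i$. Thus $T_i$ is topologically nilpotent on $\mm$. Since $T_1=F$ is injective on $\mm$, the remaining assertions follow from Lemma~\ref{lem-free}.

(2) The kernel of $D\coloneqq T_2-T_1^2$ is certainly torsion. Conversely, suppose that $Pf=0$ with $P\neq0$. Then $P(Df)=0$, and $Df\in u_1\Rb$ by Proposition~\ref{prop-congruence}. Lemma~\ref{lem-u1-torsion-free} gives $Df=0$.
\end{proof}

\section{The Hecke operators for \texorpdfstring{$\F_q((\pi))$}{Fq((pi))}}\label{sec-char-p}

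In this section we take $K=\F_q((\pi))$, so that $\ob=k[[\pi]]$, and prove Theorem~\ref{thm-intro-torsion}. Here the isogenies are polynomials, and we can compute in $R$ itself.

\subsection{Additive coordinates}
We write $\F_q$-linear polynomials as polynomials in $\tau(X)=X^q$, with the rule $\tau c=c^q\tau$. As in \cite{Wei}, the universal deformation can be taken to be the additive group, with $\F_q$ acting by scalars and $\pi$ acting by
\begin{equation}\label{eqn-drinfeld}
\Phi=\pi+u_1\tau+\dots+u_{h-1}\tau^{h-1}+\tau^h .
\end{equation}
Then $R_1=k[[x_1,\dots,x_h]]$, the map $\varphi$ is $\F_q$-linear, and $\Phi(X)=\prod_v(X-\varphi(v))$. For a subspace $C$ of dimension $i$, the isogeny $\psi_C$ is an $\F_q$-linear polynomial
\[
\psi_C=\tau^i+b_C\tau^{i-1}+\cdots,
\]
and $b_C\in\F_q[x_1,\dots,x_h]$ is homogeneous of degree $q^i-q^{i-1}$.

\subsection{The transforms of the last parameter}
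Put $u\coloneqq u_{h-1}$, and let $1\leq i\leq h-1$.

\begin{lem}\label{lem-sCu}
If $\dim C=i$, then $s_C(u)=u^{q^i}+b_C-b_C^{q^h}$.
\end{lem}

\begin{proof}
Right division by the monic polynomial $\psi_C$ gives $\Phi=Q\psi_C$, with $Q=\tau^{h-i}+c\tau^{h-i-1}+\cdots$. Indeed, the remainder has degree less than $q^i$ in $X$ and vanishes at the $q^i$ distinct points $\varphi(C)$.

Set $\Phi'\coloneqq\psi_CQ$. Then $\Phi'\psi_C=\psi_C\Phi$, so $\Phi'$ is the action of $\pi$ on $\GG/C$. It is monic of degree $h$ in $\tau$, has constant term $\pi$, and reduces to $\tau^h$. It thus has the shape \eqref{eqn-drinfeld}, and $s_C(u)$ is its coefficient of $\tau^{h-1}$. Reading off this coefficient in $Q\psi_C$ and in $\psi_CQ$ gives
\[
u=b_C^{q^{h-i}}+c,\qquad s_C(u)=c^{q^i}+b_C .
\]
Now eliminate $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-intro-torsion}]
The sum $B\coloneqq\sum_{\dim C=i}b_C$ is invariant under $\GL_h(\F_q)$, and is homogeneous of degree $q^i-q^{i-1}$. By Dickson's theorem \cite{Dickson}, the invariant ring is generated in degrees $q^h-q^r$, for $0\leq r\leq h-1$. All of these exceed $q^i-q^{i-1}>0$, so $B=0$. The number of subspaces of dimension $i$ is $1$ modulo $p$. Hence Lemma~\ref{lem-sCu} gives
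\[
T_i(u)=u^{q^i}+B-B^{q^h}=u^{q^i}.
\]

Since $T_i$ is a sum of ring homomorphisms in characteristic $p$, it commutes with taking $p$-th powers. Thus $T_i(u^{p^n})=u^{q^ip^n}$ for all $n\geq0$, and so
\[
(T_i-T_1^i)\bigl(u^{p^n}\bigr)=0 .
\]
If $h\geq3$, then $T_2-T_1^2$ is a nonzero element of the domain $\HH$. It kills the submodule of $M$ spanned by the $u^{p^n}$, which is free of infinite rank over $\ob$. This submodule has nonzero image in $M/N$ whenever $N$ is finitely generated over $\ob$. So $M/N$ has nonzero torsion and is not flat.
\end{proof}

\section{Flatness and torsion-freeness for \texorpdfstring{$\Q_p$}{Qp}}\label{sec-Qp}

Throughout Subsections~\ref{subsec-Qp-notation}--\ref{subsec-regular}, we take $K=\Q_p$, $\pi=p$ and $h\geq3$. Our goal is to show that $T_2$ is injective on $\Rb/\Rb^p$. We first place the $p$-th roots of the summands of $T_2f$ in independent inseparable extensions. We then use dual isogenies to turn the resulting information on each summand into information on $f$.

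\subsection{Generic points and \'etale quotients}\label{subsec-Qp-notation}
Let $E=\Frac\Rb$, and let $\Omega$ be an algebraic closure of $E$ containing $S_1$. Let $E^s\subset\Omega$ be the separable closure of $E$, and let $\mathcal S\subset\Omega$ be the integral closure of $\Rb$. The ring $\mathcal S$ is the union of its finite $\Rb$-subalgebras, which are complete local domains with residue field $k$.

Set $m\coloneqq h-1$ and $V\coloneqq\F_p^h/L_1$. Over $S_1$, equation \eqref{eqn-level} reads
\begin{equation}\label{eqn-p-series}
[p](X)=\unit\cdot\prod_{v\in V}\bigl(X-\varphi(v)\bigr)^p .
\end{equation}
So $\varphi$ identifies $V$ with the group of $p$-torsion points of $\GG$ in $\mathcal S$. For a subspace $W\subset V$, put
\[
E_W\coloneqq E^s\bigl(\varphi(w):w\in W\bigr).
\]

The polynomial $\prod_{w\in W}(X-\varphi(w))$ defines a finite flat subgroup scheme of $\GG$ over the domain $\Rb[\varphi(W)]$, as one checks over the fraction field. The quotient by it exists over that ring, and the quotient map is $\prod_{w\in W}(X-_{\GG}\varphi(w))$; see \cite[\S5]{Strickland}. This quotient is a deformation, and we denote its classifying map by
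\[
z_W:\Rb\longrightarrow\Rb[\varphi(W)]\subset S_1\cap E_W .
\]
If $C\supset L_1$ and $C/L_1=W$, then over $S_1$ the series $\psi_C$ is the $p$-th power of this quotient map. Hence
\begin{equation}\label{eqn-sC-zW}
s_C=z_W\circ F\qquad\text{as maps }\Rb\to S_1 .
\end{equation}

\begin{lem}\label{lem-finite}
The map $z_W:\Rb\to S_1$ is finite and injective.
\end{lem}

\begin{proof}
Let $\mathfrak q$ be a prime of $S_1$ containing $z_W(\mm)$. Modulo $\mathfrak q$, the formal group $\GG$ is isogenous to $\GG_0$, so it has height $h$. Then $\mathfrak q$ contains $\mm$ by \eqref{eqn-hasse}, and is therefore maximal. Thus $S_1/z_W(\mm)S_1$ has finite length, and $z_W$ is finite by completeness. It is injective because both rings are domains of dimension $m$.
\end{proof}

\subsection{Independence of the fields \texorpdfstring{$E_W$}{EW}}

\begin{prop}\label{prop-kummer}
There is a basis $(t_v)_{v\in V}$ of $E_V$ over $E^s$, with $t_0=1$, such that
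\[
E_W=\bigoplus_{w\in W}E^s\,t_w\qquad\text{for every subspace }W\subset V.
\]
\end{prop}

\begin{proof}
Consider the finite group scheme $\GG[p]$ over $E^s$. Its connected component has order $p$ by \eqref{eqn-p-series}. The Verschiebung has derivative $u_1\neq0$ by \eqref{eqn-hasse}, so this component is of multiplicative type. We obtain an extension
\[
0\longrightarrow\mu_p\longrightarrow\GG[p]\longrightarrow V\longrightarrow0 .
\]
The fiber over $v\in V$ is a $\mu_p$-torsor, and taking its class gives a homomorphism
\[
V\longrightarrow H^1_{\mathrm{fppf}}(E^s,\mu_p)=(E^s)^\times/(E^s)^{\times p}.
\]
Choose representatives $\kappa_v$ for these classes, with $\kappa_0=1$, and put $t_v\coloneqq\kappa_v^{1/p}\in\Omega$. The unique $\Omega$-point of the fiber over $v$ is $\varphi(v)$, so $E^s(\varphi(v))=E^s(t_v)$. Also $t_vt_w\in E^st_{v+w}$. Hence $E_W$ is spanned by the $t_w$ with $w\in W$. It suffices to prove that $[E_V:E^s]\geq p^m$.

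By \eqref{eqn-pi}, the primes of $R_1$ above $pR$ are the ideals $(\varphi(v))$, one for each line in $\F_p^h$. Each has ramification index $p-1$, and $\GL_h(\F_p)$ permutes them transitively. Therefore
\[
[\Frac S_1:E]=\frac{\#\GL_h(\F_p)}{p^h-1}=p^m\cdot\#\GL_m(\F_p).
\]
We have $\Frac S_1=E(\varphi(V))$, and an $E$-embedding of this field into $\Omega$ is determined by the automorphism of $V$ that it induces. So the separable degree of $\Frac S_1$ over $E$ is at most $\#\GL_m(\F_p)$. Its inseparable degree, which is $[E_V:E^s]$, is thus at least $p^m$.
\end{proof}

\begin{cor}\label{cor-independence}
\leavevmode
\begin{enumerate}
\item Suppose given $g_\ell\in E_\ell$ for each line $\ell\subset V$. If $\sum_\ell g_\ell\in E^s$, then $g_\ell\in E^s$ for every $\ell$.
\item The intersection of the fields $E_W$, as $W$ runs over the hyperplanes of $V$, is $E^s$.
\end{enumerate}
\end{cor}

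\begin{proof}
A nonzero vector of $V$ lies on exactly one line, and lies outside some hyperplane. Compare coefficients in the basis $(t_v)$.
\end{proof}

\subsection{Descent along dual isogenies}

\begin{prop}\label{prop-descent}
Let $g\in\Rb$. If $z_\ell(g)\in E^s$ for every line $\ell\subset V$, then $g\in\Rb^p$.
\end{prop}

\begin{proof}
Fix a hyperplane $W\subset V$ and set $y\coloneqq z_W\circ F$. By Lemma~\ref{lem-finite}, $y$ is injective and $\mathcal S$ is integral over $y(\Rb)$. So $y$ extends to an automorphism $\widetilde y$ of $\mathcal S$, and hence of $\Omega$. This automorphism carries $\GG$ to $y^*\GG$, respects quotients by finite groups of points, and maps $E^s$ onto the separable closure $y(E)^s$ of $y(E)$. Applying $\widetilde y$ to the hypothesis gives the following statement.
\begin{itemize}
\item[$(*)$] If $\ell'$ is a subgroup of order $p$ of the points of $y^*\GG$ in $\mathcal S$, then the map classifying $(y^*\GG)/\ell'$ sends $g$ into $y(E)^s$.
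\end{itemize}

By \eqref{eqn-sC-zW}, there is an isogeny $\theta:\GG\to y^*\GG$ which reduces to $X^{p^{h-1}}$ and has Weierstrass polynomial $\prod_{w\in W}(X-\varphi(w))^p$. The group $\ell'\coloneqq\theta(\varphi(V))$ is isomorphic to $V/W$, so it has order $p$. The composite
\[
\GG\overset{\theta}{\longrightarrow}y^*\GG\longrightarrow(y^*\GG)/\ell'
\]
reduces to $X^{p^h}$ and has Weierstrass polynomial $\prod_{v\in V}(X-\varphi(v))^p$. By \eqref{eqn-p-series}, it has the same kernel and the same reduction as $[p]$. Hence $(y^*\GG)/\ell'\cong\GG$ as deformations, and its classifying map is the inclusion $\Rb\subset\mathcal S$. Now $(*)$ says that $g\in y(E)^s$.

On the other hand, $y(E)=z_W(E)^p\subset(E_W)^p$. The field $(E_W)^p$ is separably closed, so it contains $y(E)^s$. Therefore $g^{1/p}\in E_W$.

This holds for every hyperplane $W$, so $g^{1/p}\in E^s$ by Corollary~\ref{cor-independence}(2). Being both separable and purely inseparable over $E$, the element $g^{1/p}$ lies in $E$. It lies in $\Rb$ because $\Rb$ is normal.
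\end{proof}

\subsection{Regularity of \texorpdfstring{$(p,T_1,T_2)$}{(p,T1,T2)}}\label{subsec-regular}

\begin{theorem}\label{thm-regular}
If $f\in\Rb$ and $T_2f\in\Rb^p$, then $f\in\Rb^p$.
\end{theorem}

\begin{proof}
Let $g\in\Rb$ be obtained by taking the $p$-th root of each coefficient of $f$. Then $g^p=F(f)$, and $f\in\Rb^p$ if and only if $g\in\Rb^p$. By Proposition~\ref{prop-congruence}(2) with $j=1$, together with \eqref{eqn-sC-zW},
\[
T_2f=\sum_{\ell}z_\ell\bigl(F(f)\bigr)=\Bigl(\sum_\ell z_\ell(g)\Bigr)^p,
\]
where $\ell$ runs over the lines of $V$. So the hypothesis gives $\sum_\ell z_\ell(g)\in\Rb$. Since $z_\ell(g)\in E_\ell$, Corollary~\ref{cor-independence}(1) shows that $z_\ell(g)\in E^s$ for every $\ell$. Proposition~\ref{prop-descent} now gives $g\in\Rb^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-intro-Qp}]
The operator $T_1=F$ is injective on $\mm$, with image $\mm\cap\Rb^p$. By Theorem~\ref{thm-regular}, $T_2$ is injective on $\mm/T_1\mm$. Thus $T_1,T_2$ is a regular sequence on $M/pM$. Part (2) follows from Corollary~\ref{cor-intro-general}(1) and Lemma~\ref{lem-free}.

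For (1), let $N\subset\mm$ be the kernel of $T_2-T_1^2$. If $f\in N$, then $T_2f\in T_1\mm$, so $f=T_1f'$ for some $f'\in\mm$. As $T_1$ is injective and commutes with $T_2$, we have $f'\in N$. Hence
\[
N\subset\bigcap_{n\geq0}F^n(\mm)=0 .
\]
By Corollary~\ref{cor-intro-general}(2), $M/pM$ is torsion-free over $\HH/p\HH$. Lemma~\ref{lem-lift} then shows that $M$ is torsion-free over $\HH$.
\end{proof}

\subsection{Examples and limits of the leading term formula}
We now allow $K$ to be arbitrary again.

\begin{example}[Height two]
If $h=2$, then $\mm/T_1\mm$ has as a topological basis the monomials $u_1^n$ with $q\nmid n$. By the proof of Lemma~\ref{lem-free}, their classes form a topological basis of $M$ over $\ob[[T_1]]$.
\end{example}

The next example shows that Theorem~\ref{thm-regular} cannot be read off from leading terms.

\begin{example}\label{ex-collision}
Let $h=3$. The exponent $(q,1)$ is not in the image of $\lambda_1$, but
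\[
\lambda_2(q,1)=(q,\,2q^2-q)=\lambda_1(1,\,2q-1).
\]
So $T_1,T_2$ is never a regular sequence on the graded module of $\mm$ for the filtration by $\nu$. For $K=\Q_p$, the series $T_2(u_1^pu_2)$ has a $p$-th power as its leading term, and yet it is not a $p$-th power.
\end{example}

The last example locates the step of the proof for $\Q_p$ that breaks down in characteristic $p$.

\begin{example}
Let $K=\F_q((\pi))$ and $h=3$. Over $S_1$, the subspaces $C\supset L_1$ of dimension two correspond to the factorizations
\[
\Phi=(\tau+\beta)(\tau+\alpha)\tau,\qquad\psi_C=(\tau+\alpha)\tau .
\]
Here $\beta=u_2-\alpha^q$, and $\alpha$ is one of the $q+1$ roots of $X^{q+1}-u_2X+u_1$. The proof of Lemma~\ref{lem-sCu} gives
\[
T_2f=\sum_\alpha f\bigl(\alpha\beta^q,\ \alpha+\beta^{q^2}\bigr)\qquad(f\in\Rb).
\]
The roots $\alpha$ add up to zero, which is why $T_2(u_2)=u_2^{q^2}$. Taking $q$-th roots gives the relation $\sum_\alpha\alpha^{1/q}=0$. Its terms are inseparable over $\Frac\Rb$, since $d\alpha\neq0$. So the analogue of Corollary~\ref{cor-independence}(1) is false.
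\end{example}

\subsection{The remaining cases in characteristic zero}\label{subsec-remaining}
For a proper finite extension $K$ of $\Q_p$, the connected part of $\GG[\pi]$ at the generic point of $\operatorname{Spec}\Rb$ is not of multiplicative type, so the proof of Proposition~\ref{prop-kummer} does not apply. The polynomial model \eqref{eqn-drinfeld} is not available either. By Corollary~\ref{cor-intro-general} and Lemma~\ref{lem-free}, flatness in height three is equivalent to the injectivity of $T_2$ on $\Rb/\Rb^q$, and we do not know whether this holds. For $K=\Q_p$ and $h\geq4$, the next question is whether $T_3$ is injective on $\mm/(T_1,T_2)\mm$. A nonzero vector of $V$ lies in many planes, so the basis $(t_v)$ no longer separates the summands.

\appendix

\section{Standard facts about pseudocompact modules}

We refer to \cite{Brumer} for pseudocompact modules and the topological Nakayama lemma. The module $M\cong\prod_{a\neq0}\ob\,u^a$ is pseudocompact over $\ob$ and has no $\pi$-torsion.

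\begin{lem}\label{lem-free}
Let $N$ be a pseudocompact $\ob$-module without $\pi$-torsion. Let $t_1,\dots,t_n$ be commuting continuous endomorphisms of $N$ which are topologically nilpotent on $N/\pi N$. Then they are topologically nilpotent on $N$, so that $N$ is a pseudocompact module over $\Lambda\coloneqq\ob[[t_1,\dots,t_n]]$. If $t_1,\dots,t_n$ is a regular sequence on $N/\pi N$, then $N$ is topologically free over $\Lambda$ and flat over $\ob[t_1,\dots,t_n]$.
\end{lem}

\begin{proof}
The module $N/\pi^rN$ is a successive extension of copies of $N/\pi N$, so the $t_i$ are topologically nilpotent on it. Every open submodule of $N$ contains some $\pi^rN$, which gives the first assertion.

Let $\mathfrak n$ be the maximal ideal of $\Lambda$. Lifting a topological basis of $N/\mathfrak nN$ gives a continuous map $P\to N$ from a product of copies of $\Lambda$, which is bijective modulo $\mathfrak n$. It is surjective by Nakayama's lemma. Let $N'$ be its kernel. As $\pi,t_1,\dots,t_n$ is a regular sequence on $N$, the Koszul complex shows that $\operatorname{Tor}_1^\Lambda(k,N)=0$. Hence $N'/\mathfrak nN'=0$, and so $N'=0$. Finally, a product of flat modules over a noetherian ring is flat, and $\Lambda$ is flat over $\ob[t_1,\dots,t_n]$.
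\end{proof}

\begin{lem}\label{lem-lift}
If $M/\pi M$ is torsion-free over $\HH/\pi\HH$, then $M$ is torsion-free over $\HH$.
\end{lem}

\begin{proof}
Suppose that $Pf=0$, with $P\in\HH$ and $f\in M$ both nonzero. Both $\HH$ and $M$ are $\pi$-adically separated and have no $\pi$-torsion. After dividing by powers of $\pi$, we may therefore assume that neither $P$ nor $f$ is divisible by $\pi$. Reducing modulo $\pi$ contradicts the hypothesis.
\end{proof}

\end{document}
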